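# Making Relational Hoare Logic Entailment Complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** Modular relational verification derives a property of a client from assumed properties of unknown procedures, such as determinism, commutativity or refinement. Neither Cook completeness nor alignment completeness guarantees that such a derivation exists. Nagasamudram, Banerjee and Naumann left open the problem of finding a logic that is *entailment complete*, meaning that it derives every consequence of given assumptions. This paper solves the problem for assumptions and goals of every type $\forall^k\exists^l$, about arbitrary iterative programs. It suffices to add three rules to a standard binary logic: transitivity, a conjunction rule, and well-founded iteration of transitivity. For hypersafety assumptions the logic is complete relative to first-order arithmetic. In general one well-foundedness condition is also needed, and arithmetic cannot replace it, because entailment is $\Pi^1_1$-complete.

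## 1 Introduction

Relational Hoare logics prove properties of several executions, such as equivalence, noninterference and refinement. Many rules have been proposed, and one would like to know when a collection of rules is enough.

Completeness in the sense of Cook [8] does not answer this question. It is achieved by running the programs one after the other and applying unary Hoare logic [4, 13]. *Alignment completeness* [23] asks for more: the logic should reproduce every proof based on an annotated product automaton. Banerjee, Nagasamudram and Naumann proved that their logic RHL+ meets this criterion [3], and later extended the result to $\forall\exists$ judgments [22].

Alignment has limits, which appear when some code is known only through its specification. Suppose a library function is assumed to be odd, so that two calls with opposite arguments give opposite results. Then a call with argument $0$ returns $0$. But the goal contains one call and the assumption concerns two, so no alignment brings the assumption to bear. D'Osualdo, Farzan and Dreyer [11] give many examples where alignment fails, together with rules that handle them. In response, the authors of [22] propose *entailment completeness* as a criterion: a judgment that follows semantically from some assumed judgments should be derivable from them. They leave open how to achieve it.

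The criterion is demanding. An assumption may concern a loop that bears no resemblance to the goal. It may have to be applied unboundedly often, to executions assembled from calls made at unrelated moments. A $\forall\exists$ assumption also creates new executions, to which the assumptions apply again.

*This paper gives a finite set of rules, called VRHL, and proves it sound and entailment complete.* Apart from familiar rules, VRHL has three "vertical" ones. Transitivity composes two judgments through an intermediate program. Conjunction lets one execution justify two others. Iteration applies transitivity repeatedly, with a variant. Assertions never mention the unknown procedures.

### 1.1 Outline and contributions

Sect. 2 defines the language, entailment and the logic. Sect. 3 illustrates the vertical rules.

Sect. 4 makes the **first contribution**, a normal form theorem. Every command is provably equivalent to one that first samples the unknown procedures into a finite table and then runs against the table.

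Sect. 5 contains the main result and **second contribution**: VRHL is entailment complete. Consequently every instance of every sound finitary rule for these judgments is derivable.

Sect. 6 makes the **third contribution**, an account of the oracle that is needed. First-order arithmetic suffices for hypersafety assumptions. Once termination may be assumed, no logic is entailment complete relative to arithmetic. If the unknown procedures are restricted to computable ones, one further rule restores completeness relative to arithmetic for all assumptions.

Sect. 7 shows that neither conjunction nor iteration can be omitted, even when the assumptions and the goal are all hypersafety judgments. Sect. 8 concludes.

### 1.2 Related work

The closest works are [11] and [22], discussed above. The logic of [11] combines hypersafety judgments of different arities by conjunction, nesting, projection and reindexing. Our conjunction rule is a $\forall\exists$ relative of its conjunction rule. Hyper Hoare Logic [10] and its recent relational extension [9] allow arbitrary quantifier alternation, and so express more properties than our judgments do. The completeness theorems of these works concern the validity of a single judgment about given programs. We know of no earlier entailment completeness theorem for a relational Hoare logic.

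In the unary setting, adaptation completeness [18] concerns entailment between specifications of one command. Kozen [20] and Kozen and Tiuryn [21] prove completeness results for propositional Hoare rules. Mutual summaries [16] support modular relational reasoning by putting predicates for the procedures into the assertion logic, which then carries out the reasoning about them.

Our horizontal rules are variants of the $\forall\exists$ rules of [1, 22], with Harel's convergence rule [15]. Rewriting by Kleene algebra with tests (KAT) [19] is taken from [3], as is the plan of reaching completeness through a normal form. A transitivity rule appears already in Benton's logic [7]. Iterated transitivity is the principle behind hybrid arguments and the path coupling rule of [5]. The normal form resembles eager sampling of a random oracle [6].

The countermodel in Lemma 5.3 is the usual construction for countable geometric theories, whose completeness amounts to the spatiality of countably presented locales [12, 17]. The task here is to express that infinitary argument as one finite derivation about programs. Related $\Pi^1_1$ phenomena occur for countable nondeterminism [2] and for relational Kleene algebra [14].

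## 2 The programming language and its relational Hoare logic

### 2.1 Commands with unknown procedures

Variables hold integers. The letters $x,y,z$ stand for lists of distinct variables, $e$ for a list of expressions, and $b$ for a boolean expression. Expressions are total and include the primitive recursive functions and predicates. Fix a finite nonempty set of procedure names $a$, each with a number of inputs and a positive number of outputs. Commands are given by

$$c ::= b? \;\mid\; x:=e \;\mid\; \mathsf{hav}\,x \;\mid\; x:=a(e) \;\mid\; c;c \;\mid\; c+c \;\mid\; c^*$$

The first four forms are **primitive**. The test $b?$ blocks unless $b$ holds, $\mathsf{hav}\,x$ assigns arbitrary values, and $\mathsf{skip}$ is $\mathit{true}?$. Guarded commands are abbreviations, by the translation used in [3]. For example, $\mathsf{do}\ b\to c\ \mathsf{od}$ is $(b?;c)^*;(\neg b)?$. An unknown command acting on variables $x$ is the call $x:=a(x)$.

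An **entry** is a triple consisting of a procedure name, input values and output values. An **interpretation** $\rho$ is any set of entries. Under $\rho$, the call $x:=a(e)$ assigns to $x$ any output that $\rho$ lists for $a$ and the value of $e$. This determines a relation $[\![c]\!]_\rho$ between initial and final stores in the usual way. A **run** always means a terminated run.

A **table** is a finite interpretation. A run makes finitely many calls, so

$$[\![c]\!]_\rho=\bigcup\{[\![c]\!]_h \mid h\subseteq\rho,\ h\text{ a table}\}. \tag{1}$$

We identify tables with integers by a bijective coding in which $0$ is the empty table, and membership and insertion are primitive recursive.

Write $c\le d$ if this inequality follows from the KAT axioms, with assignments, havocs and calls treated as uninterpreted actions. This relation is decidable, and it implies $[\![c]\!]_\rho\subseteq[\![d]\!]_\rho$ for every $\rho$.

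### 2.2 Relational specs and proof rules

As in [3], assertions are shallowly embedded. An assertion is a predicate on some stores and on a valuation of integer **logical variables**, which do not occur in commands. Each assertion depends on only finitely many variables, and does not depend on $\rho$. Sect. 6 treats assertions given by formulas.

A **judgment of type $(k,l)$** has the form

$$c_1,\dots,c_k \mid d_1,\dots,d_l : R\leadsto S$$

where $R$ and $S$ are assertions on $k+l$ stores. It is true in $\rho$ if the following holds for every valuation. For all initial stores satisfying $R$ and all runs of $c_1,\dots,c_k$ from theirs, there are runs of $d_1,\dots,d_l$ from theirs such that the final stores satisfy $S$. We write $\rho\models J$ when $J$ is true in $\rho$.

Type $(k,0)$ expresses $k$-safety, also called hypersafety. Type $(2,0)$ is the $\forall\forall$ judgment of [3]. Type $(1,1)$ is the $\forall\exists$ judgment of [22]. Note that in this paper the bar separates the universally quantified runs from the existentially quantified ones.

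**Definition 2.1.** A finite set $H$ of judgments **entails** $J$, written $H\models J$, if $J$ is true in every interpretation in which all of $H$ is true. A judgment is **valid** if it is entailed by the empty set. A logic is **entailment complete** if $H\models J$ implies that $J$ has a finite derivation from $H$, written $H\vdash J$.

Almost all reasoning uses type $(1,1)$. In its assertions, unprimed variables refer to the left store and primed ones to the right store. If $Q$ concerns only the left store, $Q'$ says the same of the right store. We write $\mathbb{A}x$ for $x=x'$. The composite $R\circ S$ holds of $(s,t)$ if, at the same valuation, some store $s_1$ has $R(s,s_1)$ and $S(s_1,t)$. An assertion $W$ is **well founded** if at no valuation is there an infinite sequence of stores with $W(t_j,t_{j+1})$ for all $j$.

For a judgment $J$ of another type, its **sequential product** $J^\otimes$ is obtained by renaming the variables of the components apart, in both commands and assertions, and replacing the commas by sequencing. An empty list becomes $\mathsf{skip}$. Then $J^\otimes$ has type $(1,1)$, and $\rho\models J$ iff $\rho\models J^\otimes$.

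For primitive commands $p$, define:

| $p$ | $\Box_pS$ | $\Diamond_pS$ |
|---|---|---|
| $b?$ | $b\Rightarrow S$ | $b'\land S$ |
| $x:=e$ | $S[e/x]$ | $S[e'/x']$ |
| $\mathsf{hav}\,x$ | $\forall x.\,S$ | $\exists x'.\,S$ |
| $x:=a(e)$ | $\forall x.\,S$ | not defined |

**The horizontal and structural rules** are the following, where $\kappa$ is logical.

$$\text{Left}\quad p\mid\mathsf{skip}:\Box_pS\leadsto S \qquad\qquad \text{Right}\quad \mathsf{skip}\mid p:\Diamond_pS\leadsto S$$

$$\text{Call}\quad x:=a(e_1)\mid y:=a(e_2)\;:\; e_1=e_2'\land\forall\kappa.\,S[\kappa/x,\kappa/y']\;\leadsto\; S$$

$$\text{Seq}\ \frac{c_1\mid d_1:R\leadsto S\qquad c_2\mid d_2:S\leadsto T}{c_1;c_2\mid d_1;d_2:R\leadsto T}\qquad \text{Choice}\ \frac{c_1\mid d:R\leadsto S\qquad c_2\mid d:R\leadsto S}{c_1+c_2\mid d:R\leadsto S}$$

$$\text{Star}\ \frac{c\mid d:S\leadsto S}{c^*\mid d^*:S\leadsto S}\qquad \text{Conv}\ \frac{\mathsf{skip}\mid d:\kappa\ge0\land S(\kappa+1)\leadsto S(\kappa)}{\mathsf{skip}\mid d^*:(\exists\kappa\ge0.\,S(\kappa))\leadsto S(0)}$$

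$$\text{Rewrite}\ \frac{c\mid d:R\leadsto S\qquad c_1\le c\qquad d\le d_1}{c_1\mid d_1:R\leadsto S}\qquad \text{Conseq}\ \frac{R_1\Rightarrow R\qquad c\mid d:R\leadsto S\qquad S\Rightarrow S_1}{c\mid d:R_1\leadsto S_1}$$

$$\text{Disj}\ \frac{c\mid d:R_1\leadsto S\qquad c\mid d:R_2\leadsto S}{c\mid d:R_1\lor R_2\leadsto S}\qquad \text{False}\quad c\mid d:\mathit{false}\leadsto S$$

$$\text{Exists}\ \frac{c\mid d:R\leadsto S}{c\mid d:(\exists\kappa.\,R)\leadsto(\exists\kappa.\,S)}\qquad \text{Frame}\ \frac{c\mid d:R\leadsto S}{c\mid d:R\land F\leadsto S\land F}\qquad \text{Prod}\ \frac{J}{J^\otimes}\quad\frac{J^\otimes}{J}$$

In Frame, $F$ must be independent of the left variables written by $c$ and of the right variables written by $d$.

**The vertical rules** are these three.

$$\text{Trans}\ \frac{c_1\mid c_2:R_1\leadsto S_1\qquad c_2\mid c_3:R_2\leadsto S_2}{c_1\mid c_3:R_1\circ R_2\leadsto S_1\circ S_2}$$

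$$\text{Conj}\ \frac{c\mid d_1:R_1\leadsto S_1\qquad c\mid d_2:R_2\leadsto S_2}{c\mid d_1;d_2:R_1\land R_2\leadsto S_1\land S_2}$$

$$\text{Iter}\ \frac{c\mid c:\mathbb{A}z\leadsto Q\lor(S\land W)\qquad \mathbb{A}z\Rightarrow S\qquad S\circ S\Rightarrow S}{c\mid c:\mathbb{A}z\leadsto S\land Q'}$$

In Conj, $R_2$ must be independent of the right variables written by $d_1$, and $S_1$ of the right variables written by $d_2$. In Iter, $z$ contains the variables of $c$, the assertion $Q$ concerns only the left store, and $W$ is well founded. The rule says that if every run that misses $Q$ can be improved, then some run achieves $Q$.

**Proposition 2.2 (soundness).** *If $H\vdash J$ then $H\models J$.*

*Proof.* Every rule preserves truth in a fixed $\rho$. For the horizontal and structural rules this follows directly from the definitions, with an induction on iterations for Star and Conv.

For Trans, the precondition supplies an initial store for $c_2$. The first premise supplies a run from that store, and the second premise is applied to this run.

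For Conj, let $R_1\land R_2$ hold of $(s,s')$ and let $c$ run from $s$ to $t$. The first premise gives a run of $d_1$ from $s'$ to some $t_1$ with $S_1(t,t_1)$. By independence, $R_2(s,t_1)$ holds. The second premise, applied to the same run of $c$, gives a run of $d_2$ from $t_1$ to some $t_2$ with $S_2(t,t_2)$. By independence, $S_1(t,t_2)$ holds too.

For Iter, let $s$ and $s'$ agree on $z$, and let $c$ run from $s$ to $t$. Then $c$ runs from $s'$ to some $t_0$ that agrees with $t$ on $z$, so $S(t,t_0)$. Suppose $c$ runs from $s'$ to $t_j$, with $S(t,t_j)$, and $Q$ fails at $t_j$. The premise, applied to the initial pair $(s',s')$, gives a run from $s'$ to some $t_{j+1}$ with $S(t_j,t_{j+1})$ and $W(t_j,t_{j+1})$. Hence $S(t,t_{j+1})$. Since $W$ is well founded, this process reaches a store satisfying $Q$. ∎

### 2.3 Derived rules

From now on we use Conseq silently, and likewise Rewrite with the associativity and unit laws. In particular, Seq can be used to add a step on one side only.

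**Lemma 2.3.**

- **(a)** *If $d$ is call-free, every valid judgment $c\mid d:R\leadsto S$ is derivable.*
- **(b)** *If $c\mid\mathsf{skip}:R\leadsto\mathit{false}$ is valid, then $c\mid d:R\leadsto S$ is derivable for all $d$ and $S$.*
- **(c)** *If $z$ contains the variables of $c$, then $\vdash c\mid c:\mathbb{A}z\leadsto\mathbb{A}z$.*

*Proof.* (a) Let $\top$ be the interpretation containing all entries. Extend $\Box$ and $\Diamond$ to compound commands as follows. The assertion $\Box_cS$ says that every run of $c$ under $\top$, from the left store, establishes $S$. For call-free $d$, the assertion $\Diamond_dS$ says that some run of $d$ from the right store establishes $S$.

Induction on $c$ derives $c\mid\mathsf{skip}:\Box_cS\leadsto S$, using Left, Seq, Choice and Star. The loop case uses the invariant $\Box_{c^*}S$ and the inequality $\mathsf{skip}^*\le\mathsf{skip}$.

Induction on $d$ derives $\mathsf{skip}\mid d:\Diamond_dS\leadsto S$. Primitives and sequences use Right and Seq. A choice uses Rewrite and Disj. A loop uses Conv with the assertion "some run of exactly $\kappa$ iterations establishes $S$".

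Now Seq gives $c\mid d:\Box_c\Diamond_dS\leadsto S$. Truth of the given judgment in $\top$ says that $R\Rightarrow\Box_c\Diamond_dS$.

(b) Use (a), followed by Seq with the axiom $\mathsf{skip}\mid d:\mathit{false}\leadsto S$.

(c) Use induction on $c$, with Call for calls and (a) for the other primitives. ∎

Write $c\sqsubseteq_y d$ for $\vdash c\mid d:\mathbb{A}y\leadsto\mathbb{A}y$. This relation is transitive by Trans. It is preserved by sequencing, choice and star.

## 3 Examples: using the vertical rules

### 3.1 Using one call twice

The assumption that $a$ is odd has type $(2,0)$. Its sequential product is

$$y_1:=a(x_1);\,y_2:=a(x_2)\mid\mathsf{skip}\;:\;x_1=-x_2\leadsto y_1=-y_2 .$$

For $i=1,2$, Call gives $y:=a(x)\mid y_i:=a(x_i):x=x_i'\leadsto y=y_i'$. By Conj,

$$y:=a(x)\mid y_1:=a(x_1);\,y_2:=a(x_2)\;:\;x=x_1'=x_2'\leadsto y=y_1'=y_2' .$$

Trans with the assumption yields the precondition $x=-x$ and the postcondition $y=-y$. That is,

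$$y:=a(x)\mid\mathsf{skip}:x=0\leadsto y=0 .$$

### 3.2 Using an assumption unboundedly often

Assume $y:=a(x)\mid y:=a(x):x'=x+1\leadsto y\le y'$. We derive monotonicity:

$$y:=a(x)\mid y:=a(z):x\le z'\leadsto y\le y' .$$

Let $c$ be $\mathsf{hav}\,x;\,y:=a(x)$. Choosing $x'=x+1$ at the right havoc and framing the assumption gives

$$c\mid c:\mathbb{A}(x,y,z)\leadsto \mathbb{A}z\land x'=x+1\land y\le y' .$$

Apply Iter with

$$Q:\ x\ge z,\qquad S:\ \mathbb{A}z\land y\le y'\land(x\le z\Rightarrow x'\le z),\qquad W:\ 0\le z'-x'<z-x .$$

Choosing $x'=x$ at the havoc gives $y:=a(x)\mid c:x\le z'\leadsto\mathbb{A}y\land x'\le z'$. Composing this with the conclusion of Iter gives the postcondition $y\le y'\land x'=z'$, so the test $(x=z)?$ can be appended on the right.

Finally, $c;(x=z)?\mid y:=a(z):\mathbb{A}z\leadsto\mathbb{A}y$ is derivable. After the left havoc, use Call if $x=z$ and Lemma 2.3(b) otherwise. One more use of Trans gives the goal.

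## 4 Table normal form

### 4.1 Sampling and lookup

Reserve a variable $h$ and, for each procedure $a$, a list $u_a$ for inputs and lists $v_a,r_a$ for outputs. Also reserve variables $n$, $f$, $\mathit{old}$ and a list $w$. A command without reserved variables is **ordinary**. Since the reserved variables may be chosen freely, any given commands can be taken to be ordinary.

Let $g$ list $h$ and all the $u_a$ and $v_a$. Define the **sampler** $G$ by

$$\begin{aligned}
B_a&\;\hat=\;\mathsf{hav}\,u_a;\ v_a:=a(u_a);\ h:=h\cup\{(a,u_a,v_a)\},\\
B&\;\hat=\;\textstyle\sum_a B_a,\\
G&\;\hat=\;g:=0;\ B^* .
\end{aligned}$$

Under $\rho$, the possible final values of $h$ are exactly the tables contained in $\rho$.

For ordinary $c$, obtain $c^h$ by replacing each call $x:=a(e)$ with the lookup

$$\mathsf{hav}\,r_a;\ ((a,e,r_a)\in h)?;\ x:=r_a .$$

The command $c^h$ is call-free and does not write $h$. On the unreserved variables, it behaves as $c$ does under the table stored in $h$. The **table normal form** of $c$ is $G;c^h$.

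Given a list $y$ containing the variables of $c$, let $\mathit{run}_c(h,\sigma,\tau)$ say that under the table $h$, some run of $c$ takes $y$ from the values $\sigma$ to the values $\tau$. This is a predicate on integers, and it is monotone in $h$ with respect to inclusion.

Lemma 2.3(a) for the initialization and Lemma 2.3(c) for the loop give

$$\vdash G\mid G:\mathit{true}\leadsto\mathbb{A}h . \tag{2}$$

Appending a left step, we get for any $p$ that does not write $h$

$$\vdash G;p\mid G:\mathit{true}\leadsto\mathbb{A}h . \tag{3}$$

### 4.2 Recording and resampling

**Lemma 4.1 (recording).** *Let $c$ be any command, ordinary or not, and let $y$ contain its variables. For logical variables $\sigma$,*

$$\vdash c\mid G:\ y=\sigma\leadsto \mathit{run}_c(h',\sigma,y).$$

*Proof.* Call an assertion $P$ *persistent* if it depends on the right store only through $h'$ and remains true when $h'$ is enlarged. For such $P$, define

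$$P^c(t,h')\;\hat=\;\exists s.\ P(s,h')\land(s,t)\in[\![c]\!]_{h'} .$$

This is again persistent. We derive $c\mid B^*:P\leadsto P^c$ for all persistent $P$, by induction on $c$.

**Case: a primitive other than a call.** Use Lemma 2.3(a) and $\mathsf{skip}\le B^*$.

**Case $x:=a(e)$.** Since $B_a\le B^*$, it suffices to relate $c$ to $B_a$. The right havoc establishes $P\land e=u_a'$. Next apply Call with the postcondition

$$P^c\big[\,h'\cup\{(a,u_a',v_a')\}\,/\,h'\,\big].$$

Its precondition follows from $P\land e=u_a'$: for any output $\kappa$, the table enlarged by $(a,e,\kappa)$ permits that output and still satisfies $P$. The assignment to $h$ on the right then establishes $P^c$.

**Case $c_1;c_2$.** Use Seq, the identity $(P^{c_1})^{c_2}=P^{c_1;c_2}$, and $B^*;B^*\le B^*$.

**Case $c_1+c_2$.** Use Choice and $P^{c_i}\Rightarrow P^c$.

**Case $c_1^*$.** Let $I$ be $P^c$. Then $P\Rightarrow I$ and $I^{c_1}\Rightarrow I$. Use the induction hypothesis for $I$, rule Star, and $(B^*)^*\le B^*$.

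To finish, take $P$ to be $y=\sigma$ and prefix the initialization of $G$ on the right. ∎

For the rest of this section, $y$ is a list of unreserved variables.

**Lemma 4.2 (resampling).** *Let $p_1$ and $p_2$ be call-free, where $p_1$ does not write $h$. Let $S$ be independent of $g'$. If $p_1\mid p_2:\mathbb{A}(y,h)\leadsto S$ is valid, then*

$$\vdash G;p_1\mid G;p_2;G:\ \mathbb{A}y\leadsto S\land\mathbb{A}h .$$

*Proof.* Frame (2) with $\mathbb{A}y$ and continue by Lemma 2.3(a). This gives $G;p_1\mid G;p_2:\mathbb{A}y\leadsto S$. Apply Conj to this judgment and (3). ∎

### 4.3 Normal form equivalence theorem

**Theorem 4.3.** *If $c$ is ordinary and $y$ contains its variables, then*

$$c\sqsubseteq_y G;c^h\qquad\text{and}\qquad G;c^h\sqsubseteq_y c .$$

*Proof.* For the first relation, frame Lemma 4.1 with $y'=\sigma$. Continue with

$$\mathsf{skip}\mid c^h:\ y'=\sigma\land\mathit{run}_c(h',\sigma,y)\leadsto\mathbb{A}y,$$

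which is derivable by Lemma 2.3(a). Then eliminate $\sigma$ by Exists.

The second relation is harder, because $c^h$ may use the sampled entries in any order and any number of times. We use induction on $c$.

**Case: a primitive other than a call.** Here $c^h$ is $c$, and Lemma 2.3(a) applies.

**Case $c_1+c_2$.** Distribute $G$ over the choice by Rewrite and use the induction hypotheses.

**Case $c_1;c_2$.** Apply Lemma 4.2 with $p_1=p_2=c_1^h$ and $S=\mathbb{A}y$. Follow it with the valid judgment $c_2^h\mid c_2^h:\mathbb{A}(y,h)\leadsto\mathbb{A}y$. Together with the induction hypotheses, this gives

$$G;c_1^h;c_2^h\ \sqsubseteq_y\ G;c_1^h;G;c_2^h\ \sqsubseteq_y\ c_1;c_2 .$$

**Case $x:=a(e)$.** Let $b$ be the expression $(a,e,r_a)\in h$. We first move the guess of $r_a$ in front of the sampler. Lemma 2.3(a) gives

$$G;\mathsf{hav}\,r_a\mid\mathsf{hav}\,r_a:\mathit{true}\leadsto\mathbb{A}r_a .$$

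Apply Conj to this and (3), frame with $\mathbb{A}y$, and append $b?;x:=r_a$ on both sides. The result is

$$G;c^h\ \sqsubseteq_y\ p;\,B^*;\,b?;\,x:=r_a\qquad\text{where }p\;\hat=\;\mathsf{hav}\,r_a;\,g:=0 . \tag{4}$$

Next we isolate a step at which $b$ becomes true. In KAT,

$$B^*;b?\ \le\ b?;B^*\ +\ B^*;(\neg b)?;B;b?;B^* .$$

This follows by star induction, since the right side $Z$ satisfies $b?\le Z$ and $B;Z\le Z$. So the right side of (4) is below

$$p;b?;B^*;x:=r_a\ \ +\ \ \sum_{a_1}\ p;B^*;(\neg b)?;B_{a_1};b?;B^*;x:=r_a .$$

By Trans, Rewrite and Choice, it suffices to relate each summand to $c$. The first summand has no runs, since $p$ empties $h$. Nor does a summand with $a_1\ne a$, since $B_{a_1}$ cannot change $b$. Lemma 2.3(b) handles these.

In the remaining summand, run $p;B^*;(\neg b)?;\mathsf{hav}\,u_a$ on the left alone, reaching $\mathbb{A}y\land\neg b$. Split into two cases by Disj.

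- If $u_a\ne e$, the rest of the summand has no runs, and Lemma 2.3(b) applies.
- If $u_a=e$, then $u_a=e'$. So Call relates $v_a:=a(u_a)$ to $c$, with postcondition
$$\neg b\ \land\ v_a=x'\ \land\ \mathbb{A}(y\setminus x).$$
What remains on the left is the insertion into $h$, followed by $b?;B^*;x:=r_a$. The test can succeed only if $v_a=r_a$. So this remainder establishes $\mathbb{A}y$, and Lemma 2.3(a) applies.

**Case $c_1^*$.** Let $p$ be $c_1^h$, and let $p_+$ be $p;\,n:=n+1$. Consider the hybrid command

$$K\;\hat=\;(G;p)^*;\ G;\ n:=0;\ p_+^* .$$

Its early iterations each sample a table of their own. Its last $n$ iterations share one table. We use Iter to reduce $n$ to zero. Define

$$\begin{aligned}
K_0&\;\hat=\;(G;p)^*;\ G;\ n:=0,\\
K_1&\;\hat=\;(G;p)^*;\ (G;\,n:=0;\,p_+);\ p_+^*,\\
K_2&\;\hat=\;(G;p)^*;\ (G;\,p;\,G);\ (n:=0;\,p_+^*).
\end{aligned}$$

In KAT we have $K\le K_0+K_1$, $K_0\le K$ and $K_2\le K$. Let $z$ consist of $y$ and the reserved variables. Lemma 2.3(c) and (a) give $K_0\mid K_0:\mathbb{A}z\leadsto n=0$. The commands $K_1$ and $K_2$ are related in three segments:

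$$\begin{aligned}
(G;p)^*\mid(G;p)^*&:\ \mathbb{A}z\leadsto\mathbb{A}y&&\text{Lemma 2.3(c)}\\
G;n:=0;p_+\mid G;p;G&:\ \mathbb{A}y\leadsto\mathbb{A}(y,h)\land n=1&&\text{Lemma 4.2}\\
p_+^*\mid n:=0;p_+^*&:\ \mathbb{A}(y,h)\land n=1\leadsto\mathbb{A}y\land 0\le n'<n&&\text{Lemma 2.3(a)}
\end{aligned}$$

The last judgment is valid because the right side can copy the left iterations, with its counter one lower. By Seq, Choice and Rewrite,

$$K\mid K:\ \mathbb{A}z\leadsto n=0\lor(\mathbb{A}y\land 0\le n'<n).$$

Iter yields $K\mid K:\mathbb{A}z\leadsto\mathbb{A}y\land n'=0$, and hence

$$K\mid K;(n=0)?\ :\ \mathbb{A}z\leadsto\mathbb{A}y . \tag{5}$$

We have $G;p^*\sqsubseteq_y K$, by (2), Frame, Lemma 2.3(a), and the inequality $G;n:=0;p_+^*\le K$.

We also have $K;(n=0)?\sqsubseteq_y c_1^*$. Indeed, the induction hypothesis and Star give $(G;p)^*\sqsubseteq_y c_1^*$. The remainder $G;n:=0;p_+^*;(n=0)?$ cannot change $y$, so Lemma 2.3(a) relates it to $\mathsf{skip}$.

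Compose these two relations with (5) by Trans. Since $\mathbb{A}y\circ\mathbb{A}z\circ\mathbb{A}y=\mathbb{A}y$, the result is $G;p^*\sqsubseteq_y c_1^*$. ∎

## 5 VRHL is entailment complete

**Theorem 5.1.** *For every finite set $H$ of judgments and every judgment $J$, of any types,*

$$H\models J\quad\text{if and only if}\quad H\vdash J .$$

One direction is Proposition 2.2. This section proves the other. The derivation records a run of the left program in a table. It enlarges the table by applying the assumptions in a fair order, until the table contains a suitable run of the right program. It then replays that run.

### 5.1 Judgments as conditions on tables

By Prod we may assume that all judgments have type $(1,1)$. Write $J=J_0$ and $H=\{J_1,\dots,J_m\}$, where $J_i$ is

$$c_i\mid d_i:R_i\leadsto S_i .$$

We may assume $m\ge1$, by adding a derivable judgment to $H$ if necessary.

Let $y$ list the program variables that occur in these commands or on which these assertions depend. Choose the reserved variables outside $y$, with $w$ of the same length as $y$. Let $\lambda$ list the logical variables on which the assertions depend. We regard $R_i$ and $S_i$ as predicates of $\lambda$ and of the left and right values of $y$.

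Let $\sigma,\theta,\tau$ be fresh lists of logical variables, standing for the left input, the right input and the left output. Write $\delta$ for $(\lambda,\sigma,\theta,\tau)$, and define

$$\begin{aligned}
\mathit{ask}_i(\delta,h)&\;\hat=\;R_i(\lambda,\sigma,\theta)\land\mathit{run}_{c_i}(h,\sigma,\tau),\\
\mathit{ans}_i(\delta,h)&\;\hat=\;\exists\omega.\ \mathit{run}_{d_i}(h,\theta,\omega)\land S_i(\lambda,\tau,\omega).
\end{aligned}$$

Both predicates are monotone in $h$. By (1), with $h$ ranging over tables,

$$\rho\models J_i\quad\text{iff}\quad\forall\delta.\ \big(\exists h\subseteq\rho.\ \mathit{ask}_i(\delta,h)\big)\Rightarrow\big(\exists h\subseteq\rho.\ \mathit{ans}_i(\delta,h)\big). \tag{6}$$

**Lemma 5.2.** *For $1\le i\le m$,*

$$H\vdash G\mid G:\ \mathit{true}\leadsto h\subseteq h'\land\big(\mathit{ask}_i(\delta,h)\Rightarrow\mathit{ans}_i(\delta,h')\big).$$

*Proof.* Let $X$ be the implication in the postcondition. Let $F$ be $R_i(\lambda,\sigma,\theta)$, which involves only logical variables. We first derive the judgment with postcondition $X$ alone.

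Theorem 4.3, the assumption $J_i$ and Lemma 4.1 provide

$$\begin{aligned}
G;c_i^h\mid c_i&:\ \mathbb{A}y\leadsto\mathbb{A}y,\\
c_i\mid d_i&:\ R_i\leadsto S_i,\\
d_i\mid G&:\ y=\theta\leadsto\mathit{run}_{d_i}(h',\theta,y).
\end{aligned}$$

The composite of the preconditions is $R_i(\lambda,y,\theta)$. The composite of the postconditions is $\mathit{ans}_i(\lambda,\sigma,\theta,y,h')$. So Trans gives

$$G;c_i^h\mid G:\ y=\sigma\land F\leadsto\big(y=\tau\Rightarrow\mathit{ans}_i(\delta,h')\big). \tag{7}$$

The table need not contain a run of $c_i$, so we make that run optional:

$$N\;\hat=\;G;\big(f:=0\ +\ (c_i^h;\,f:=1)\big).$$

By (2), Frame and Lemma 2.3(a), with the right side taking the second branch exactly when $\mathit{ask}_i(\delta,h)$ holds,

$$G\mid N:\ y'=\sigma\leadsto\big(\mathit{ask}_i(\delta,h)\Rightarrow f'=1\land y'=\tau\big).$$

Now distribute $G$ over the choice in $N$. Using (2) for the first branch and (7) for the second, we get

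$$N\mid G:\ y=\sigma\land F\leadsto\big(f=1\land y=\tau\Rightarrow\mathit{ans}_i(\delta,h')\big).$$

Trans gives $G\mid G:F\leadsto X$. Framing (2) with $\neg F$ gives $G\mid G:\neg F\leadsto X$. By Disj,

$$G\mid G:\mathit{true}\leadsto X . \tag{8}$$

It remains to retain the old table. Let $U$ be $G;\,\mathit{old}:=h;\,G$. From (2) we have $G\mid G;\mathit{old}:=h:\mathit{true}\leadsto\mathit{old}'=h$. Conj with (8) gives

$$G\mid U:\mathit{true}\leadsto\mathit{old}'=h\land X .$$

Under any interpretation, a run of $U$ ends with both $\mathit{old}$ and $h$ contained in that interpretation. So Lemma 4.1 for $U$, followed by Exists, gives

$$U\mid G:\mathit{true}\leadsto\mathit{old}\cup h\subseteq h' .$$

Trans and the monotonicity of $\mathit{ans}_i$ complete the proof. ∎

### 5.2 Applying the assumptions fairly

A **demand** is a pair consisting of an index $i\in\{1,\dots,m\}$ and values for $\delta$. Fix a primitive recursive map $n\mapsto(i_n,\delta_n)$ from integers to demands, such that every demand occurs at arbitrarily large $n$. Define

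$$\mathit{serve}(n,h,h')\;\hat=\;\mathit{ask}_{i_n}(\delta_n,h)\Rightarrow\mathit{ans}_{i_n}(\delta_n,h').$$

Frame Lemma 5.2 with $i_n=i\land\delta_n=\delta$, where $n$ is read in the left store. Eliminate $\delta$ by Exists, and combine the $m$ cases by Disj. This gives

$$G\mid G:\mathit{true}\leadsto h\subseteq h'\land\mathit{serve}(n,h,h'), \tag{9}$$

a judgment with no free logical variables. Now define

$$\begin{aligned}
M&\;\hat=\;\mathsf{hav}\,n;\ G;\ \mathsf{hav}\,w,\\
E&\;\hat=\;\mathbb{A}w\land h\subseteq h',\\
Q&\;\hat=\;\mathit{ask}_0(\lambda,\sigma,\theta,w,h)\Rightarrow\mathit{ans}_0(\lambda,\sigma,\theta,w,h),\\
W&\;\hat=\;\neg Q\land E\land n'=n+1\land\mathit{serve}(n,h,h').
\end{aligned}$$

Let $z$ list the variables of $M$. Choose $n'=n+1$ at the first havoc, frame (9) with this equation, and choose $w'=w$ at the second havoc. We obtain

$$H\vdash M\mid M:\mathbb{A}z\leadsto Q\lor(E\land W). \tag{10}$$

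**Lemma 5.3.** *If $H\models J$, then $W$ is well founded.*

*Proof.* Suppose there is an infinite $W$-sequence, at some values of $\lambda,\sigma,\theta$. Along the sequence $w$ is constant, $n$ increases by one at each step, and the tables form a chain $h_0\subseteq h_1\subseteq\cdots$. Let $\rho$ be the union of this chain. Every table contained in $\rho$ is contained in some $h_j$.

Suppose $1\le i\le m$ and $\mathit{ask}_i(\delta,h)$ holds for some table $h\subseteq\rho$. Then $\mathit{ask}_i(\delta,h_j)$ holds for all large $j$. At one such step the demand $(i,\delta)$ is served, so $\mathit{ans}_i(\delta,h_{j+1})$ holds. By (6), all of $H$ is true in $\rho$.

On the other hand, $Q$ fails at every step. So for $\delta=(\lambda,\sigma,\theta,w)$, we have $\mathit{ask}_0(\delta,h_0)$, while $\mathit{ans}_0(\delta,h_j)$ fails for every $j$. By monotonicity and (6), $J$ is false in $\rho$. This contradicts $H\models J$. ∎

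### 5.3 Finishing the proof

Assume $H\models J$. The assertion $E$ is transitive and is implied by $\mathbb{A}z$. By (10), Lemma 5.3 and Iter,

$$M\mid M:\mathbb{A}z\leadsto E\land Q' .$$

Lemma 4.1, with the havocs added on the right, gives

$$c_0\mid M:\ y=\sigma\leadsto w'=y\land\mathit{run}_{c_0}(h',\sigma,y).$$

By Trans and the monotonicity of $\mathit{run}_{c_0}$,

$$c_0\mid M:\ y=\sigma\leadsto w'=y\land\mathit{run}_{c_0}(h',\sigma,y)\land Q' .$$

Frame this with $y'=\theta\land R_0(\lambda,\sigma,\theta)$, which is allowed because $M$ does not write $y$. The antecedent of $Q'$ then holds in the postcondition, so

$$c_0\mid M:\ y=\sigma\land y'=\theta\land R_0(\lambda,\sigma,\theta)\ \leadsto\ y'=\theta\land\mathit{ans}_0(\lambda,\sigma,\theta,y,h'). \tag{11}$$

This postcondition ensures that $d_0^h$ has a run on the right that establishes $S_0$. Append $d_0^h$ by Lemma 2.3(a), and eliminate $\sigma,\theta$ by Exists:

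$$c_0\mid M;d_0^h:R_0\leadsto S_0 .$$

Finally,

$$M;d_0^h\ \sqsubseteq_y\ G;d_0^h\ \sqsubseteq_y\ d_0 .$$

The first relation follows from (2), Frame and Lemma 2.3(a), since $d_0^h$ mentions neither $n$ nor $w$. The second is Theorem 4.3. By the choice of $y$, we have $R_0\circ\mathbb{A}y=R_0$ and $S_0\circ\mathbb{A}y=S_0$. So Trans yields $c_0\mid d_0:R_0\leadsto S_0$. This proves Theorem 5.1. ∎

**Corollary 5.4.** *Consider any rule with finitely many premises, over judgments of any types $(k,l)$, that preserves truth in each interpretation. In every instance of the rule, the conclusion is derivable in VRHL from the premises.*

*Proof.* The premises entail the conclusion. ∎

## 6 Completeness relative to arithmetic

In this section expressions are primitive recursive, and assertions are formulas of first-order arithmetic. The predicates $\mathit{run}_c$, $\Box_cS$, $\Diamond_dS$ and $P^c$, and the iteration-counting assertions of Lemma 2.3, are arithmetical by the usual coding of runs. So the derivation in Sect. 5 uses only arithmetical assertions. All its uses of Iter have the variant $n$, except for the one in Sect. 5.3.

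Let **VRHL$_\omega$** restrict Iter to assertions $W$ of the form $V'<V$, where $V$ is an arithmetically definable function into $\mathbb{N}$. Every side condition is then either decidable or a sentence of arithmetic, as in Cook's setting.

### 6.1 Hypersafety assumptions

**Theorem 6.1.** *Suppose no judgment in $H$ has a call to the right of its bar, as is the case for hypersafety judgments. Then, for $J$ of any type, $H\models J$ iff $J$ is derivable from $H$ in VRHL$_\omega$.*

*Proof.* Assume $H\models J$. It suffices to find $V$ with $W\Rightarrow V'<V$, for the assertion $W$ of Sect. 5.2.

For $i\ge1$, the predicate $\mathit{ans}_i$ does not depend on the table. Say that $h$ *violates* $n$ if $\mathit{ask}_{i_n}(\delta_n,h)$ holds and $\mathit{ans}_{i_n}(\delta_n,h)$ does not. Violation is monotone in $h$, and $\mathit{serve}(n,h,h')$ says exactly that $h$ does not violate $n$.

Suppose $Q$ fails in a store. By (6), the table $h$, taken as an interpretation, falsifies $J$. So it falsifies some judgment of $H$. By (6) and fairness, it violates $n+j$ for some least $j\ge0$. Let $V=j+1$ in this case, and let $V=0$ where $Q$ holds.

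If $W$ holds, then $j>0$, and $h'$ violates $n'+(j-1)$. Hence $V'\le j<V$. ∎

### 6.2 Arithmetic does not suffice in general

We use Kleene's theorem that the set of indices of primitive recursive trees on $\mathbb{N}$ with no infinite path is $\Pi^1_1$-complete [24].

**Theorem 6.2.** *Entailment is $\Pi^1_1$-complete. It is already $\Pi^1_1$-hard when $H$ consists of one termination assumption and one $\forall\forall$ judgment. Hence no sound logic whose finite derivations can be checked with an oracle for true arithmetic is entailment complete.*

*Proof.* By (6), entailment quantifies universally over $\rho$ in front of a condition that is arithmetical in $\rho$ and in true arithmetic. True arithmetic is $\Delta^1_1$, so entailment is $\Pi^1_1$.

Given a tree $T$, let $\mathit{child}_T(y_1,y_2)$ say that $y_1$ and $y_2$ code nodes of $T$ and that the second is a child of the first. Let $p$ be $y:=a(x)$. Let $H_T$ consist of

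$$\mathsf{skip}\mid p:\mathit{true}\leadsto\mathit{true}$$

and the judgment of type $(2,0)$

$$p,\,p\mid\ \ :\ 0\le x_1\land x_2=x_1+1\leadsto\mathit{child}_T(y_1,y_2),$$

where subscripts indicate the component.

An infinite path of $T$ gives a model of $H_T$: let $a$ map $x$ to the prefix of length $\max(x,0)$. Conversely, in any model, choosing one output for each $x\ge0$ gives an infinite path. So $H_T$ entails $\mathsf{skip}\mid\mathsf{skip}:\mathit{true}\leadsto\mathit{false}$ exactly when $T$ has no infinite path.

In a logic of the stated kind, derivability is recursively enumerable in true arithmetic. It is therefore $\Delta^1_1$, and so cannot be $\Pi^1_1$-complete. ∎

### 6.3 Computable implementations

Definition 2.1 allows all interpretations. This suits a logic meant to be sound for any choice of primitive expressions, since any $\rho$ can be programmed once membership in $\rho$ is a primitive test.

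One may instead fix the language, so that only recursively enumerable interpretations can be implemented. Write $H\models_{\mathrm{re}}J$ for entailment over these. For the assumptions of Theorem 6.1 this changes nothing, because (6) lets any countermodel be cut down to a table. In general it gives more entailments: take $H_T$ for a tree that has infinite paths but no computable one.

One rule accounts for the difference. Let $\rho_\kappa$ be a standard enumeration of the recursively enumerable interpretations. Membership in $\rho_\kappa$ is arithmetical. Let $D$ contain, for each $a$, the judgments

$$\begin{aligned}
v_a:=a(u_a)\mid\mathsf{skip}&:\ \mathit{true}\leadsto(a,u_a,v_a)\in\rho_\kappa,\\
\mathsf{skip}\mid v_a:=a(u_a)&:\ (a,u_a',\omega)\in\rho_\kappa\leadsto v_a'=\omega .
\end{aligned}$$

Rule **Index** may be used as the last step of a proof. It concludes $J$ from $H$, given a derivation of $J$ from $H\cup D$. The variable $\kappa$ must be fresh for $H$ and $J$, and must not be bound by any use of Exists or Conv in that derivation.

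**Theorem 6.3.** *For all $H$ and $J$, we have $H\models_{\mathrm{re}}J$ iff $J$ is derivable from $H$ in VRHL$_\omega$ with Index.*

*Proof.* For soundness, fix a model $\rho_j$ of $H$ and consider only valuations with $\kappa=j$. All of $H\cup D$ is true at these valuations. Every rule that does not bind $\kappa$ preserves this property. Since $J$ does not mention $\kappa$, it is true in $\rho_j$.

For completeness, use the notation of Sect. 5 and let $\iota$ be a fresh logical variable. From $D$ we derive

$$G\mid\mathsf{skip}:\mathit{true}\leadsto h\subseteq\rho_\kappa, \tag{12}$$

$$\mathsf{skip}\mid G:\iota\subseteq\rho_\kappa\leadsto\iota\subseteq h' . \tag{13}$$

For (12), the postcondition is a loop invariant, by the first judgment of $D$ and Frame. For (13), use Conv, counting the entries of $\iota\setminus h'$. Each iteration chooses one missing entry and adds it, by the second judgment of $D$ and Frame.

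Let $\mathit{ok}_i$ be the arithmetical assertion that $\rho_\kappa\models J_i$, as expressed by (6). For $i\ge1$, composing (13), Lemma 5.2 and (12) gives

$$\mathsf{skip}\mid\mathsf{skip}:\ \iota\subseteq\rho_\kappa\leadsto\big(\mathit{ask}_i(\delta,\iota)\Rightarrow\exists\iota_1\subseteq\rho_\kappa.\ \mathit{ans}_i(\delta,\iota_1)\big).$$

Frame with the negation of this postcondition, and eliminate $\iota$ and $\delta$ by Exists. The result is $\mathsf{skip}\mid\mathsf{skip}:\neg\mathit{ok}_i\leadsto\mathit{false}$. So Seq and False give $c_0\mid d_0:\neg\mathit{ok}_i\leadsto S_0$.

Since $H\models_{\mathrm{re}}J$, the assertions $\mathit{ok}_1,\dots,\mathit{ok}_m$ together imply $\mathit{ok}_0$. By Disj, it remains to derive $J$ with the additional precondition $\mathit{ok}_0$.

Compose Lemma 4.1 for $c_0$ with (12), and frame with $\mathit{ok}_0\land y'=\theta\land R_0(\lambda,\sigma,\theta)$. This relates $c_0$ to $\mathsf{skip}$, with a postcondition that implies

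$$y'=\theta\ \land\ \exists\iota\subseteq\rho_\kappa.\ \mathit{ans}_0(\lambda,\sigma,\theta,y,\iota).$$

Append $G$ on the right, using (13) with Frame and Exists. We obtain (11), with $G$ in place of $M$ and with $\mathit{ok}_0$ added to the precondition. The remaining steps of Sect. 5.3 complete the derivation. ∎

## 7 Alignment and transitivity are not enough

**Theorem 7.1.** *If either Conj or Iter is removed, VRHL is not entailment complete, even for entailments between hypersafety judgments.*

*Proof.* The *cost* of a tuple of runs is the total number of calls they make. Let $L$ and $q$ be positive integers. Say that a judgment is *$(\rho,L,q)$-true* if it meets the definition of truth in $\rho$ with two changes:

- only left runs whose cost $j$ satisfies $qj\le L$ are considered;
- the matching right runs must have cost at most $qj$.

This property is preserved when $q$ increases.

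All axioms are $(\rho,L,1)$-true. Each horizontal or structural rule preserves $(\rho,L,q)$-truth. For Seq and Star, the left run splits into segments that are each within the bound, and the costs add. For Conv, all costs are zero. For Rewrite, the sets of triples (initial store, cost, final store) form a KAT, so rewriting respects costs. The remaining rules of that group keep the same runs.

Given premises with factors $q_1$ and $q_2$, the conclusion of Trans has factor $q_1q_2$, and that of Conj has factor $q_1+q_2$. Iter preserves the factor $1$, since in its soundness proof each new run then costs no more than the previous one. Induction on derivations gives two facts.

1. A derivation without Conj preserves $(\rho,L,1)$-truth.
2. For a derivation without Iter there is a $q$, independent of $\rho$ and $L$, such that $(\rho,L,1)$-true assumptions give a $(\rho,L,q)$-true conclusion.

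**Without Conj.** Consider the entailment of Sect. 3.1. Take $\rho=\{(a,0,1)\}$ and $L=1$. The assumption is vacuously $(\rho,1,1)$-true, because its runs cost $2$. The conclusion is not $(\rho,1,1)$-true. So it is not derivable.

**Without Iter.** Let $c$ be

$$y:=a(x);\ n:=y;\ \big((n>0)?;\ z:=a(x);\ n:=n-1\big)^*;\ (n=0)? .$$

The assumption $c\mid\mathsf{skip}:\mathit{true}\leadsto y=0$ entails

$$y:=a(x)\mid\mathsf{skip}:\mathit{true}\leadsto y\le0 ,$$

because a call that returns $y>0$ could be repeated $y$ more times to complete a run of $c$.

Suppose there is a derivation without Iter, with factor $q$. Take $\rho=\{(a,0,q)\}$ and $L=q$. Every run of $c$ costs $q+1$, so the assumption is vacuously $(\rho,q,1)$-true. But the conclusion fails for a run of cost $1$, so it is not $(\rho,q,q)$-true. This is a contradiction. ∎

## 8 Conclusion

Transitivity, conjunction and iterated transitivity turn a standard $\forall\exists$ logic into an entailment complete one. If a property of type $\forall^k\exists^l$ holds of a client for every library that meets finitely many such specifications, then it can be derived from those specifications. The sequential product is the only rule that involves judgments of other arities.

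Entailment completeness complements alignment completeness. Like Cook's proof, the construction here codes executions in assertions, so it does not promise simple invariants. Alignment rules such as those of [3, 22] remain the means of obtaining them.

Several questions are not settled. Our derivations pass through $\forall\exists$ judgments even when the assumptions and the goal are hypersafety judgments, so the results do not decide whether the logic of [11] is entailment complete. We have not treated recursive procedure definitions, heaps, probability, or the further quantifier alternations of [9]. The proof rests on property (1), that a run depends on finitely many calls, and extensions that keep this property are the natural ones to try first.
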